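\documentclass[11pt,leqno,a4paper,oneside]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,array}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oG}{\overline{G}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\arraystretch}{1.35}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
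\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Trivial source character tables of $\SL_2(q)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohmler, Farrell and Lassueur determined the trivial source character tables of $\SL_2(q)$, $q$ odd, at the odd primes $\ell$ dividing $q\pm1$, and at $\ell=2$ for $q\equiv\pm3\pmod 8$. We derive all of these tables from the ordinary character table and one inequality, which is proved by counting Jordan blocks. Neither Brauer trees nor source algebras are used. We also make two corrections to the table for $\ell\mid q+1$.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic $\ell>0$, the permutation modules of a finite group $H$ have only finitely many indecomposable summands up to isomorphism. These are the trivial source modules. They span a subring of the Green ring, whose species were studied by Benson and Parker \cite{BP}. The values of the species form a square matrix $\Triv_\ell(H)$, the \emph{trivial source character table}, which lists the Brauer characters of all trivial source modules and of all their Brauer quotients.

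For $\SL_2(q)$ with $q$ odd, such tables were computed by B\"ohmler, Farrell and Lassueur \cite{BFL}. Their proof identifies the blocks up to source-algebra equivalence. For odd $\ell$ it then applies the classification of trivial source modules in cyclic blocks by Hiss and Lassueur \cite{HL} and the character formulae of Koshitani and Lassueur \cite{KL}. For $\ell=2$ it applies the theorem of Craven, Eaton, Kessar and Linckelmann on Klein four blocks \cite{CEKL}, which rests on the classification of the finite simple groups. The later papers \cite{FL}, on even $q$, and \cite{Boe}, on arbitrary Klein four blocks, also proceed through source algebras.

Here we obtain the tables of \cite{BFL} without any of these results. Theorems~\ref{thm:split}, \ref{thm:nonsplit} and~\ref{thm:sl} give $\Triv_\ell(\SL_2(q))$, for odd $q$, in the three cases
\begin{enumerate}[\,\,(1)]
\item $\ell$ is odd and divides $q-1$;
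\item $\ell$ is odd and divides $q+1$;
\item $\ell=2$ and $q\equiv\pm3\pmod 8$.
\end{enumerate}
One method serves for all three, applied to $\PSL_2(q)$ in the last case. Let $M$ be a trivial source module whose vertex $Q\ne1$ lies in a torus, and let $R(\mu)$ denote the characters of degree $q\pm1$ attached to that torus. The normaliser of $Q$ gives the values of the character $\chi_M$ on $\ell$-singular elements. Within a block, these values determine the multiplicities $\langle\chi_M,R(\mu)\rangle$ up to an additive constant. With one easy exception, the constant is then forced by the inequality
\[
\sum_{M\text{ with vertex }Q} n_M\,\langle\chi_M,R(\mu)\rangle\le 2,
\]
where $n_M$ is the multiplicity of $M$ in the permutation module on the cosets of $Q$. The inequality holds because a generator of $Q$ has, in total, at most two non-free Jordan blocks on the modular composition factors of $R(\mu)$. The same count also settles the Klein four vertex.

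We quote only general facts on trivial source modules (Proposition~\ref{prop:ts}) and the local subgroups, ordinary characters and block distribution of $\SL_2(q)$. The separate tools are known, and the contribution of this note is their combination. Lemma~\ref{lem:bound} is a variant of Robinson's reciprocity for projective summands \cite[Theorem~3]{Rob}, which also appears in \cite{Boe}. Lemma~\ref{lem:diff} is the exceptional character argument of Brauer and Suzuki. The decomposition numbers in Proposition~\ref{prop:pim} are classical (see \cite{Bur} and \cite[Chapter~9]{Bon}), and we reprove them by the usual Gelfand--Graev argument. Lemma~\ref{lem:gelfand} is Gelfand's trick in the form due to Gelfand and Kazhdan; for modular versions see \cite[Lemma~2.1]{BS} and \cite{Zha}, and for related results on Jordan forms see \cite{DZ}.

Section~\ref{sec:prelim} contains everything that the cases have in common. Sections~\ref{sec:split} and~\ref{sec:nonsplit} treat cases (1) and (2). Section~\ref{sec:psl} treats $\PSL_2(q)$ at $\ell=2$, and case (3) is deduced in Section~\ref{sec:sl}. The two corrections to \cite{BFL} are explained in Remark~\ref{rem:corr}.

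\section{Notation and background results}\label{sec:prelim}

\subsection{General notation}
Fix an $\ell$-modular system $(K,\cO,k)$ with $k$ algebraically closed and $K$ large enough for all groups considered. Modules are finitely generated. We write $P_L$ for the projective cover of a simple module $L$, and call these modules the PIMs. The character group of an abelian group $X$ is $X^\wedge$, and $\wt\mu:=\mu+\mu^{-1}$ for $\mu\in X^\wedge$. The Brauer quotient of a module $M$ at an $\ell$-subgroup $Q$ is $M[Q]:=M^Q/\sum_{P<Q}\tr_P^Q(M^P)$.

\subsection{Trivial source modules and their character tables}
Let $H$ be a finite group. Write $\TS(H;Q)$ for the set of isomorphism classes of (indecomposable) trivial source $kH$-modules with vertex $Q$. The following facts are standard; see \cite{Bro} and \cite[II.12]{Lan}, and \cite[Lemma~10.13]{BP} for (d).

\begin{prop}\label{prop:ts}
Let $M\in\TS(H;Q)$ and let $P$ be an $\ell$-subgroup of $H$.
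\begin{enumerate}[\,\,\rm(a)]
\item $M$ lifts to a unique trivial source $\cO H$-lattice, whose character we denote by $\chi_M$. For any trivial source module $M'$ we have $\dim\Hom_{kH}(M,M')=\langle\chi_M,\chi_{M'}\rangle$.
\item $\Res^H_PM$ is a permutation module. The Brauer quotient at $P$ of a permutation module is the permutation module on the $P$-fixed points. Moreover, $M[P]=0$ unless $P$ is conjugate to a subgroup of $Q$.
\item $M[Q]$ is the Green correspondent of $M$, and $M\mapsto M[Q]$ is a bijection from $\TS(H;Q)$ to the set of PIMs of $N_H(Q)/Q$.
\item If $x$ is an $\ell$-element and $s\in C_H(x)$ is an $\ell'$-element, then $\chi_M(xs)$ is the value at $s$ of the Brauer character of $M[\langle x\rangle]$.
\item If $M[Q]$ is the projective cover of the trivial module, then $\langle\chi_M,1\rangle=1$, and $M$ is called the Scott module. Otherwise $\langle\chi_M,1\rangle=0$.
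\end{enumerate}
\end{prop}

\begin{conv}
As in \cite{BFL}, choose representatives $Q_1=1,Q_2,\dots,Q_r$ for the classes of $\ell$-subgroups of $H$. Then $\Triv_\ell(H)$ is the block matrix $[T_{i,v}]$, where the rows of $T_{i,v}$ are the Brauer characters of the $k[N_H(Q_v)/Q_v]$-modules $M[Q_v]$ for $M\in\TS(H;Q_i)$. The row of $M$ carries the label $\chi_M$. Thus $T_{i,1}$ consists of the values of the $\chi_M$ on $\ell'$-elements. In all our cases the $Q_i$ form an increasing chain, so $T_{i,v}=\mathbf 0$ for $v>i$ by Proposition~\ref{prop:ts}(b).
\end{conv}

\subsection{A bound on multiplicities}
For $M\in\TS(H;Q)$ let $n_M$ be the dimension of the head of $M[Q]$. For a $kQ$-module $L$ put
\[
h_Q(L):=\dim\big(L^Q/\tr_1^Q(L)\big).
\]
This number is additive on direct sums and vanishes on free modules. If $Q$ is cyclic, it is the number of Jordan blocks of size less than $|Q|$ of a generator of $Q$ on $L$.

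\begin{lem}\label{lem:bound}
Let $Q\neq1$ be an $\ell$-subgroup of $H$, and let $M$ run through $\TS(H;Q)$.
\begin{enumerate}[\,\,\rm(a)]
\item If $L$ is a simple $kH$-module, then $\sum_M n_M\dim\Hom_{kH}(M,L)\le h_Q(L)$.
\item If the reduction modulo $\ell$ of a character $\psi$ has composition factors $L_1,\dots,L_r$, listed with multiplicity, then $\sum_M n_M\langle\chi_M,\psi\rangle\le\sum_j h_Q(L_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $X=k[H/Q]$. Then $X[Q]$ is the regular module of $N_H(Q)/Q$, so $X_0=\bigoplus_M M^{n_M}$ is a summand of $X$ by Proposition~\ref{prop:ts}(b),(c). Extension by zero embeds $\Hom_{kH}(X_0,L)$ in $\Hom_{kH}(X,L)=L^Q$. The elements of $\tr_1^Q(L)$ are maps which factor through $kH$. If a non-zero map $X_0\to L$ factored through $kH$, it would lift to $P_L$. The lift would be surjective, hence split, whereas $X_0$ has no projective summand. So $\Hom_{kH}(X_0,L)$ meets $\tr_1^Q(L)$ in zero.

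(b) The projective cover of $M$ contains $P_L$ exactly $\dim\Hom_{kH}(M,L)$ times, and its lift maps onto the lift of $M$. By Brauer reciprocity, $\langle\chi_M,\psi\rangle\le\sum_j\dim\Hom_{kH}(M,L_j)$. Now apply (a).
\end{proof}

\subsection{The group $\SL_2(q)$, its $\ell$-subgroups and its characters}\label{ssec:group}
The facts recalled here can be found in \cite[Chapters~1 and~5]{Bon}. Let $G=\SL_2(q)$ with $q$ odd, $Z=\{\pm I_2\}$ and $\oG=G/Z$. Let $U$ be the group of upper unitriangular matrices, $T^+$ the diagonal torus, and $B=UT^+$. Identify $\IF_q^2$ with $\IF_{q^2}$, and let $T^-$ be the group of multiplications by elements of norm $1$.

For a sign $\delta=\pm1$, the torus $T^\delta$ is cyclic of order $q-\delta$; its character of order $2$ is denoted by $\theta_0$. An element $t\in T^\delta\setminus Z$ has centraliser $T^\delta$, and its conjugates in $T^\delta$ are $t$ and $t^{-1}$. The four classes of $G$ meeting neither torus are represented by $\zeta u_\tau$, with $\zeta\in Z$ and $\tau=\pm1$. Here $u_+$ and $u_-$ are elements of $U$ with upper right entry $1$ and a non-square, respectively.

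\begin{table}[ht]
\caption{The characters of $\SL_2(q)$, where $q_0=(-1)^{(q-1)/2}q$.}\label{tab:char}
$\begin{array}{|c||c|c|c|c|}\hline
 &\zeta\in Z& t\in T^\delta\setminus Z& T^{-\delta}\setminus Z&\zeta u_\tau\\ \hline\hline
1&1&1&1&1\\
\St&q&\delta&-\delta&0\\
R^\delta(\mu)&(q+\delta)\mu(\zeta)&\delta\,\wt\mu(t)&0&\delta\mu(\zeta)\\
R^\delta_\pm&\frac{q+\delta}{2}\theta_0(\zeta)&\delta\,\theta_0(t)&0&\frac{\delta\pm\tau\sqrt{q_0}}{2}\theta_0(\zeta)\\ \hline
\end{array}$
\end{table}

Table~\ref{tab:char} defines $R^\delta(\mu)=R^\delta(\mu^{-1})$ for all $\mu\in(T^\delta)^\wedge$. We have
\[
R^+(\mu)=\Ind_B^G\mu,\qquad R^\delta(1)=\St+\delta\cdot1,\qquad R^\delta(\theta_0)=R^\delta_++R^\delta_-.
\]
The irreducible characters of $G$ are $1$, $\St$, the four $R^\delta_\pm$, and the $R^\delta(\mu)$ with $\mu^2\ne1$. Changing the choice of $\sqrt{q_0}$ only exchanges the names $R^\delta_+$ and $R^\delta_-$. In \cite{BFL} our $R^+(\mu)$, $R^-(\mu)$, $R^+_\pm$, $R^-_\pm$ are written $R(\mu)$, $R'(\mu)$, $R_\pm(\alpha_0)$, $R'_\pm(\theta_0)$. In all tables, elements and characters of the tori are taken up to inversion.

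\begin{nota}
From now on we are in one of the cases (1)--(3) of the introduction. If $\ell$ is odd, put $H=G$ and define $\epsilon=\pm1$ by $\ell\mid q-\epsilon$. If $\ell=2$, put $H=\oG$ and define $\epsilon$ by $4\mid q-\epsilon$. Modules and characters of $H$ are identified with their inflations to $G$. We abbreviate $R^\epsilon$ to $R$ and $R^\epsilon_\pm$ to $R_\pm$.

Let $T=S\times A$ be the image of $T^\epsilon$ in $H$, where $S$ is an $\ell$-group and $A$ is an $\ell'$-group, so that $T^\wedge=S^\wedge\times A^\wedge$. Every non-trivial subgroup of $S$ has normaliser $N=T\langle\sigma\rangle$ in $H$, where $\sigma$ inverts $T$ and $\sigma^2$ is the image of $-I_2$. If $\ell$ is odd, $S$ is a Sylow $\ell$-subgroup of $G$, of order $\ell^n$ say. If $\ell=2$, then $S=\langle z\rangle$ has order $2$, and $V=\langle z,\sigma\rangle$ is a Klein four Sylow subgroup of $\oG$ with normaliser $\mathfrak A_4$.
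\end{nota}

\begin{lem}\label{lem:diff}
Let $\chi$ be a character of $H$, and $f$ a function on $T$ which agrees with $\chi$ on $T\setminus A$. Then for $\theta\in A^\wedge$ and $\eta\in S^\wedge$,
\[
\langle\chi,R(\theta)-R(\theta\eta)\rangle=\epsilon\,\langle f,\theta-\theta\eta\rangle_T.
\]
\end{lem}

\begin{proof}
The function $\theta-\theta\eta$ vanishes on $A$, and so on $Z$ when it is viewed on $T^\epsilon$. Hence the induced function vanishes outside the conjugates of $T^\epsilon\setminus Z$, and equals $\wt\theta-\wt{\theta\eta}$ on that set. By Table~\ref{tab:char} it is $\epsilon(R(\theta)-R(\theta\eta))$. Now use Frobenius reciprocity.
\end{proof}

\subsection{The projective indecomposable characters}\label{ssec:pim}
For $\theta\in(T^\delta)^\wedge$ of $\ell'$-order, let $\cB^\delta(\theta)$ be the set of irreducible constituents of the $R^\delta(\theta\eta)$, where $\eta$ has $\ell$-power order. We call $\cB(1):=\cB^+(1)\cup\cB^-(1)$ and the sets $\cB^\delta(\theta)$ with $\theta\ne1$ the \emph{series}. They partition $\Irr(G)$, and each is a union of $\ell$-blocks \cite[\S7.1]{Bon}. Consequently the constituents of the character of a trivial source module lie in a single series. For $1\neq\theta\in A^\wedge$ we write $\cB(\theta)=\cB^\epsilon(\theta)$.

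Let $\Gamma_\pm$ be the sum of all irreducible characters of $G$ other than $1$, $R^+_\mp$ and $R^-_\mp$. A \emph{part} of $\Gamma_\pm$ is the sum of its constituents in one series.

\begin{prop}\label{prop:pim}
The characters of the PIMs of $G$ other than $P_k$ are the distinct parts of $\Gamma_+$ and $\Gamma_-$. In case {\rm(1)} the character of $P_k$ is the sum of the members of $\cB(1)\setminus\{\St\}$. In cases {\rm(2)} and {\rm(3)} it is $\sum_\eta R^+(\eta)$, where $\eta\in(T^+)^\wedge$ has $\ell$-power order.
\end{prop}

\begin{proof}
Let $\rho$ be the regular character of $U$. On $U$ we have $\St=\rho$, $R^\delta(\mu)=\rho+\delta\cdot1$ and $R^+_\pm=R^-_\pm+1$. So any irreducible constituent of $\Res^G_UR^-_\pm$ induces to $\Gamma_\pm$. As $U$ is an $\ell'$-group, each part is the character of a projective module.

Mark the following characters: $1$, $R^-_\pm$, the $R^\delta(\theta)$ with $\theta$ of $\ell'$-order and $\theta^2\neq1$, and, if $\ell$ is odd, also $\St$ and $R^+_\pm$. Their number is $6+\sum_\delta(|T^\delta|_{\ell'}-2)/2$ for odd $\ell$, and $3+\sum_\delta(|T^\delta|_{2'}-1)/2$ for $\ell=2$. This is the number of $\ell'$-classes, and hence of PIMs. Each part has exactly one marked constituent, and every marked $\psi\neq1$ occurs in some part. That part has an indecomposable summand $P(\psi)$ whose only marked constituent is $\psi$. By counting, $P_k$ and the $P(\psi)$ are all the PIMs. Thus every PIM has a marked constituent, and the parts are indecomposable.

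The permutation module $X$ on the cosets of the Hall $\ell'$-subgroup of $B$ is projective, with character $\sum_\eta R^+(\eta)$. Its marked constituents show that $X=P_k$, or else $\ell$ is odd and $X=P_k\oplus P(\St)$. In case (2) the character of $X$ is $1+\St$, which does not contain that of $P(\St)$. In case (1) the quotient $k[G/B]$ of $X$ is decomposable, because $\ell\nmid q+1$. So there $X=P_k\oplus P(\St)$, and subtraction gives the stated character.
\end{proof}

\subsection{Restriction of simple modules to the tori}
Let $\wt G=\GL_{\IF_q}(\IF_{q^2})\cong\GL_2(q)$. It contains the cyclic group $C=\IF_{q^2}^\times$, and $T^-=C\cap G$.

\begin{lem}\label{lem:gelfand}
Every simple $k\wt G$-module $\wt L$ is generated by one vector as a $kC$-module.
\end{lem}

\begin{proof}
Each $g\in\wt G$ has the form $x\mapsto ax+bx^q$. Its adjoint for the trace form is $g^*\colon x\mapsto ax+b^qx^q$. So $g^*=g$ if $b=0$, and $g^*=b^{-1}gb$ otherwise. Extend $*$ linearly to an anti-automorphism of $k\wt G$.

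It suffices to show that the eigenspaces of a generator $c$ of $C$ on $\wt L$ are one-dimensional. Suppose that $v,w$ are independent eigenvectors with the same eigenvalue $\lambda$. Choose a linear form $f\neq0$ with $f\circ c=\lambda f$. Since $g^*$ is $C$-conjugate to $g$, we have
\[
f(\alpha^*v)=f(\alpha v)\quad\text{and}\quad f(\alpha^*w)=f(\alpha w)\qquad\text{for all }\alpha\in k\wt G.
\]
By Burnside's theorem there is an $\alpha$ with $\alpha v=0$ and $\alpha w\neq0$. For all $\beta\in k\wt G$ we get $f(\alpha^*\beta^*v)=f(\beta\alpha v)=0$, so $f\circ\alpha^*=0$. Then $f(\beta\alpha w)=f(\alpha^*\beta^*w)=0$ for all $\beta$. As $\alpha w$ generates $\wt L$, this contradicts $f\neq0$.
\end{proof}

\begin{prop}\label{prop:key}
Let $1\neq Q\le S$ and let $L$ be a simple $kH$-module.
\begin{enumerate}[\,\,\rm(a)]
\item If $\epsilon=1$, then $h_Q(L)\le\dim L^U$.
\item If $\epsilon=-1$ and $L^U=0$, then $h_Q(L)\le 2\dim L/(q-1)$.
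\item Let $\mu\in T^\wedge$, with $\mu\ne1$ if $\epsilon=-1$. Then
\begin{equation}\label{eq:key}
\sum_{M\in\TS(H;Q)}n_M\,\langle\chi_M,R(\mu)\rangle\le2.\tag{$*$}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Note that $Q$ embeds in $T^\epsilon/Z$.

(a) The group $T^+/Z$ permutes the non-trivial characters of $U$ freely. The sum of the corresponding eigenspaces of $L$ is therefore a free $kQ$-module, and it is a complement to $L^U$.

(b) Choose a simple $k\wt G$-module $\wt L$ whose restriction to $G$ contains $L$. The norm map is surjective, so $\wt G=CG$. By Clifford's theorem $\wt L$ is a direct sum of translates $cL$ with $c\in C$, say $r$ of them. Since $C$ is abelian, each is isomorphic to $L$ as a $kQ$-module. The $q-1$ non-trivial characters of $U$ are conjugate under the diagonal matrices of $\wt G$, so $r\dim L=\dim\wt L\ge q-1$.

The central subgroup $\IF_q^\times$ has index $q+1$ in $C$ and acts on $\wt L$ by scalars. By Lemma~\ref{lem:gelfand}, $\wt L$ is therefore generated over $kQ$ by $(q+1)/|Q|$ vectors. So a generator of $Q$ has at most $(q+1)/|Q|$ Jordan blocks, each of size at most $|Q|$, and their total size is at least $q-1$. At most two of them can have size less than $|Q|$. Hence $h_Q(L)\le 2/r\le2\dim L/(q-1)$.

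(c) If $\epsilon=1$, the restriction of $R(\mu)$ to the $\ell'$-group $U$ contains the trivial character twice. If $\epsilon=-1$, it does not contain it, and $R(\mu)$ has degree $q-1$. By (a) and (b), the numbers $h_Q(L_j)$ for the composition factors $L_j$ of $R(\mu)$ add up to at most $2$. Apply Lemma~\ref{lem:bound}(b).
\end{proof}

\subsection{The normaliser $N$ for odd $\ell$}
Let $\ell$ be odd. The $\ell'$-classes of $N$ are represented by the elements $a\in A$, up to inversion, together with $\sigma_+=\sigma$ and $\sigma_-=\sigma t$, where $t$ is a non-square in $T$. Fix $\iota\in K$ with $\iota^2=\theta_0(-I_2)$. The irreducible characters of $N/S$ lying over $\theta\in A^\wedge$ are:
\begin{itemize}
\item $1$ and the sign character $\sgn$ of $N/T$, if $\theta=1$;
\item two linear characters $\lambda_\pm$ with $\lambda_\pm(\sigma)=\pm\iota$, if $\theta=\theta_0$;
\item $\varphi_\theta=\Ind_T^N\theta$, if $\theta^2\neq1$.
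\end{itemize}
For each $\theta$ their degrees add up to $2$.

\begin{lem}\label{lem:local}
Let $\ell$ be odd, $1\ne Q\le S$ and $d=|S:Q|$. Then $\TS(G;Q)$ consists of modules $M=M_{Q,\varphi}$ indexed by $\varphi\in\Irr(N/S)$, where $n_M=\varphi(1)$ and $M_{Q,1}$ is the Scott module. Write $\chi_{Q,\varphi}$ for their characters.
\begin{enumerate}[\,\,\rm(a)]
\item For $1\neq P\le Q$, the Brauer character of $M_{Q,\varphi}[P]$ is given by Table~\ref{tab:local}.
\item If $\varphi$ lies over $\theta$, then the constituents of $\chi_{Q,\varphi}$ lie in $\cB(\theta)$. There is an integer $c_\varphi\ge0$ such that, for $\eta\in S^\wedge$,
\[
\langle\chi_{Q,\varphi},R(\theta\eta)\rangle=
\begin{cases}c_\varphi+\epsilon&\text{if $\eta$ is trivial on $Q$},\\ c_\varphi&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{table}[ht]
\caption{Brauer quotients for odd $\ell$, where $d=|S:Q|$.}\label{tab:local}
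$\begin{array}{|c||c|c|}\hline
\varphi&a\in A&\sigma_\tau\\ \hline\hline
1&d&1\\
\sgn&d&-1\\
\lambda_\pm&d\,\theta_0(a)&\pm\tau\iota\\
\varphi_\theta&d\,\wt\theta(a)&0\\ \hline
\end{array}$
\end{table}

\begin{proof}
We have $N=S\rtimes W$ for the $\ell'$-group $W=A\langle\sigma\rangle$. Viewing $\varphi$ as a simple module, the PIMs of $N/Q$ are therefore the $E_{Q,\varphi}=\Ind_{QW}^N\varphi=k[N/QW]\otimes\varphi$. Let $M_{Q,\varphi}$ be the Green correspondent of $E_{Q,\varphi}$. On $N/QW=S/Q$ the group $A$ acts trivially, and $\sigma_\tau$ acts by a map $x\mapsto sx^{-1}$, which has exactly one fixed point. So Table~\ref{tab:local} gives the Brauer character of $E_{Q,\varphi}$.

Distinct conjugates of $S$ meet trivially, so $N\cap{}^gN$ is an $\ell'$-group for $g\notin N$. By Mackey's formula for $\Ind_N^GE_{Q,\varphi}$, the module $\Res^G_NM_{Q,\varphi}$ is the direct sum of $E_{Q,\varphi}$ and a projective module. Hence $M_{Q,\varphi}[P]=E_{Q,\varphi}$, which proves (a).

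Let $1\neq x\in S$ and $a\in A$. By Proposition~\ref{prop:ts}(b),(d), the value $\chi_{Q,\varphi}(xa)$ is $d\varphi(a)$ if $x\in Q$, and $0$ otherwise. So Lemma~\ref{lem:diff} applies with $f=\sum_{\eta\in(S/Q)^\wedge}\eta\cdot\Res^N_T\varphi$, and gives the formula in (b). Since $c_\varphi$ and $c_\varphi+\epsilon$ are not both zero, $\chi_{Q,\varphi}$ has a constituent in $\cB(\theta)$. Hence all its constituents lie there.
\end{proof}

\section{$\SL_2(q)$ with $2\ne\ell\mid(q-1)$}\label{sec:split}

\begin{nota}\label{nota:split}
Here $\epsilon=1$. For $1\le i\le n+1$ let $Q_i\le S$ have order $\ell^{i-1}$. Given $Q\le S$, put $d=|S:Q|$ and $\pi=(d-1)/2$. For $\theta\in A^\wedge$ let $\Xi_Q(\theta)$ be the sum of the distinct characters $R(\theta\eta)$ with $1\neq\eta\in(S/Q)^\wedge$. It has $\pi$ terms if $\theta^2=1$ and $2\pi$ terms otherwise. Each term agrees with $R(\theta)$ on $\ell'$-elements.
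\end{nota}

\subsection{The trivial source characters}

\begin{lem}\label{lem:split}
For a suitable choice of $\sqrt{q_0}$, the characters $\chi_{Q,\varphi}$ are those in the second column of Table~\ref{tab:split}, for all $1\ne Q\le S$.
\end{lem}

\begin{proof}
Fix $\theta\in A^\wedge$ and let $\varphi$ run through the characters over $\theta$. By \eqref{eq:key} with $\mu=\theta$ we have $\sum_\varphi\varphi(1)(c_\varphi+1)\le2$. Since $\sum_\varphi\varphi(1)=2$, every $c_\varphi$ is $0$. So $\chi_{Q,\varphi}$ is the sum of $\Xi_Q(\theta)$ and one irreducible constituent of $R(\theta)$. If $\theta^2\ne1$ there is only one constituent. If $\theta=1$, Proposition~\ref{prop:ts}(e) decides between $1$ and $\St$.

Let $\theta=\theta_0$. The restriction of $R_\pm$ to $U$ contains the trivial character once. By Lemma~\ref{lem:bound}(b) and Proposition~\ref{prop:key}(a), each of $R_\pm$ therefore occurs in at most one $\chi_{S,\varphi}$. We may thus choose $\sqrt{q_0}$ so that $\chi_{S,\lambda_\pm}=R_\pm$.

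It remains to see that the same labelling works for every $Q$. For $\lambda=\lambda_\pm$, extend the natural surjection $E_{Q,\lambda}\to E_{S,\lambda}$ by zero to a $kN$-homomorphism $\gamma\colon M_{Q,\lambda}\to M_{S,\lambda}$. As $Q$ permutes the cosets $gN\ne N$ freely, $\tr_N^G(\gamma)$ induces the same non-zero map as $\gamma$ on the Brauer quotients at $Q$. So $\Hom_{kG}(M_{Q,\lambda},M_{S,\lambda})\neq0$, and $R_\pm$ occurs in $\chi_{Q,\lambda_\pm}$ by Proposition~\ref{prop:ts}(a).
\end{proof}

\subsection{The trivial source character table}

\begin{thm}\label{thm:split}
Let $q$ and $\ell$ be odd with $\ell\mid q-1$, and choose $\sqrt{q_0}$ as in Lemma~\ref{lem:split}. The blocks of $\Triv_\ell(G)=[T_{i,v}]_{1\le i,v\le n+1}$ are the following.
\begin{enumerate}[\,\,\rm(a)]
\item $T_{i,v}=\mathbf0$ for $v>i$.
\item $T_{i,1}$ is Table~\ref{tab:split} with $Q=Q_i$. For $i=1$ it has in addition the rows $R^-_\pm$ and $R^-(\mu)$, $\mu^2\ne1$, of Table~\ref{tab:char}, restricted to the $\ell'$-classes.
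\item For $2\le v\le i$, the block $T_{i,v}$ is Table~\ref{tab:local} with $Q=Q_i$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{$T_{i,1}$ for $2\ne\ell\mid q-1$; here $\theta\in A^\wedge$ and $\theta^2\neq1$.}\label{tab:split}
$\begin{array}{|c|c||c|c|c|c|}\hline
\varphi&\chi_M&\zeta\in Z&a\in A\setminus Z&T^-\setminus Z&\zeta u_\tau\\ \hline\hline
1&1+\Xi_Q(1)&1+(q+1)\pi&d&1&1+\pi\\
\sgn&\St+\Xi_Q(1)&q+(q+1)\pi&d&-1&\pi\\
\lambda_\pm&R_\pm+\Xi_Q(\theta_0)&\frac{q+1}2d\,\theta_0(\zeta)&d\,\theta_0(a)&0&\frac{d\pm\tau\sqrt{q_0}}2\theta_0(\zeta)\\
\varphi_\theta&R(\theta)+\Xi_Q(\theta)&(q+1)d\,\theta(\zeta)&d\,\wt\theta(a)&0&d\,\theta(\zeta)\\ \hline
\end{array}$
\end{table}

\begin{proof}
The characters are given by Proposition~\ref{prop:pim} for $i=1$ and by Lemma~\ref{lem:split} for $i>1$. Their values follow from Notation~\ref{nota:split} and Table~\ref{tab:char}. Part (c) is Lemma~\ref{lem:local}(a).
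\end{proof}

\section{$\SL_2(q)$ with $2\ne\ell\mid(q+1)$}\label{sec:nonsplit}

\begin{nota}\label{nota:nonsplit}
Here $\epsilon=-1$, and again $Q_i\le S$ has order $\ell^{i-1}$. Put $m=|S|$. Given $1\neq Q\le S$, put $\pi=(m-|S:Q|)/2$. For $\theta\in A^\wedge$ let $\Xi^Q(\theta)$ be the sum of the distinct characters $R(\theta\eta)$ with $\eta\in S^\wedge$ non-trivial on $Q$. It has $\pi$ terms if $\theta^2=1$ and $2\pi$ terms otherwise. Each term agrees with $R(\theta)$ on $\ell'$-elements.
\end{nota}

\subsection{The trivial source characters}

\begin{lem}\label{lem:nonsplit}
Let $1\neq Q\le S$. If $\varphi\ne1$ lies over $\theta$, then $\chi_{Q,\varphi}=\Xi^Q(\theta)$. Moreover $\chi_{Q,1}=1+\St+\Xi^Q(1)$ for $Q\ne S$, and $\chi_{S,1}=1$.
\end{lem}

\begin{proof}
The module $M_{S,1}$ is trivial. We show that $c_\varphi=1$ for all the other modules.

First, $c_\varphi\ge1$. Indeed, if $\varphi\neq1$, then $\chi_{Q,\varphi}$ does not contain the trivial character, so $c_\varphi-1=\langle\chi_{Q,\varphi},R(\theta)\rangle\ge0$. If $\varphi=1$ and $Q\ne S$, then $c_\varphi-1$ is the multiplicity of the irreducible character $R(\eta)$, for any $1\neq\eta\in(S/Q)^\wedge$.

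Now let $\eta\in S^\wedge$ be faithful. By \eqref{eq:key} with $\mu=\theta\eta$ we have $\sum_\varphi\varphi(1)c_\varphi\le2$, where $\varphi$ runs through the characters over $\theta$. This forces $c_\varphi=1$, except when $Q=S$ and $\varphi=\sgn$.

In that case we count the Jordan blocks exactly. By Proposition~\ref{prop:pim}, $R(\eta)$ occurs in only one PIM, and only once, so its reduction $L$ is simple. Its Brauer character is $\St-1$. Hence $L$ is the space of functions with sum zero on the projective line, modulo the constants. The cyclic group $C/\IF_q^\times=S\times D$ acts regularly on that line. The space of all functions is the sum of the eigenspaces of the $\ell'$-group $D$, each isomorphic to $kS$, and passing to $L$ affects only the $D$-fixed one. So $h_S(L)=1$, and Lemma~\ref{lem:bound}(b) gives $c_{\sgn}\le1$.

With $c_\varphi=1$, Lemma~\ref{lem:local}(b) gives $\chi_{Q,\varphi}=\Xi^Q(\theta)$ for $\theta\neq1$. For $\theta=1$ we have $R(1)=\St-1$, so it gives $\chi_{Q,\varphi}=\Xi^Q(1)+\langle\chi_{Q,\varphi},1\rangle(1+\St)$. Proposition~\ref{prop:ts}(e) completes the proof.
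\end{proof}

\subsection{The trivial source character table}

\begin{thm}\label{thm:nonsplit}
Let $q$ and $\ell$ be odd with $\ell\mid q+1$. The blocks of $\Triv_\ell(G)=[T_{i,v}]_{1\le i,v\le n+1}$ are the following.
\begin{enumerate}[\,\,\rm(a)]
\item $T_{i,v}=\mathbf0$ for $v>i$.
\item $T_{1,1}$ consists of the upper part of Table~\ref{tab:nonsplit} and the rows $R^+_\pm$ and $R^+(\mu)$, $\mu^2\ne1$, of Table~\ref{tab:char}, restricted to the $\ell'$-classes.
\item For $i\ge2$, the block $T_{i,1}$ is the lower part of Table~\ref{tab:nonsplit} with $Q=Q_i$.
\item For $2\le v\le i$, the block $T_{i,v}$ is Table~\ref{tab:local} with $Q=Q_i$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{$T_{i,1}$ for $2\ne\ell\mid q+1$; here $\theta\in A^\wedge$ and $\theta^2\neq1$.}\label{tab:nonsplit}
\small
$\begin{array}{|c|c||c|c|c|c|}\hline
\varphi&\chi_M&\zeta\in Z&T^+\setminus Z&a\in A\setminus Z&\zeta u_\tau\\ \hline\hline
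&1+\St&q+1&2&0&1\\
&\St+\Xi^S(1)&q+(q-1)\frac{m-1}2&1&-m&-\frac{m-1}2\\
&R_\pm+\Xi^S(\theta_0)&\frac{q-1}2m\,\theta_0(\zeta)&0&-m\,\theta_0(a)&\frac{-m\pm\tau\sqrt{q_0}}2\theta_0(\zeta)\\
&R(\theta)+\Xi^S(\theta)&(q-1)m\,\theta(\zeta)&0&-m\,\wt\theta(a)&-m\,\theta(\zeta)\\ \hline\hline
1\ (Q=S)&1&1&1&1&1\\
1\ (Q\ne S)&1+\St+\Xi^Q(1)&q+1+(q-1)\pi&2&-2\pi&1-\pi\\
\sgn&\Xi^Q(1)&(q-1)\pi&0&-2\pi&-\pi\\
\lambda_\pm&\Xi^Q(\theta_0)&(q-1)\pi\,\theta_0(\zeta)&0&-2\pi\,\theta_0(a)&-\pi\,\theta_0(\zeta)\\
\varphi_\theta&\Xi^Q(\theta)&2(q-1)\pi\,\theta(\zeta)&0&-2\pi\,\wt\theta(a)&-2\pi\,\theta(\zeta)\\ \hline
\end{array}$
\end{table}

\begin{proof}
The characters are given by Proposition~\ref{prop:pim} and Lemma~\ref{lem:nonsplit}. Their values follow from Notation~\ref{nota:nonsplit} and Table~\ref{tab:char}. Part (d) is Lemma~\ref{lem:local}(a).
\end{proof}

\begin{rem}\label{rem:corr}
Table~\ref{tab:nonsplit} differs in two respects from the arXiv text of \cite{BFL}; we have not compared it with the journal version. In both places one can see directly that the printed entries need correcting.
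\begin{enumerate}[\,\,(a)]
\item For $1<Q<S$, the row $\varphi=\sgn$ is given there as $\St$ plus $\pi$ exceptional characters. As $\ell\mid\pi$, this has degree prime to $\ell$. But the dimension of a module with vertex $Q$ is divisible by $|S:Q|$. For example, for $q=17$ and $\ell=|Q|=3$ the printed degree is $65$, and the correct one is $48$.
\item In the rows $\varphi=\lambda_\pm$, the entry printed at $\zeta u_\tau$ equals $+\pi$ for $\zeta=I_2$, although each of the $\pi$ constituents takes the value $-1$ at $u_\tau$.
\end{enumerate}
\end{rem}

\section{$\PSL_2(q)$ with $q\equiv\pm3\pmod8$ at $\ell=2$}\label{sec:psl}

\begin{nota}\label{nota:psl}
Here $H=\oG$, with $\epsilon=-1$ if $q\equiv3\pmod 8$ and $\epsilon=1$ if $q\equiv-3\pmod8$. Since $N_{\oG}(V)\cong\mathfrak A_4$, all involutions are conjugate, and we take $Q_1=1$, $Q_2=S=\langle z\rangle$ and $Q_3=V$. Let $x$ generate $N_{\oG}(V)/V$. We have $S^\wedge=\{1,\theta_0\}$. The characters of $\oG$ in $\cB(1)$ are $1$, $\St$ and $R_\pm$, and
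\[
\St(z)=\epsilon,\qquad R_\pm(z)=-\epsilon.
\]
For $1\ne\theta\in A^\wedge$, those in $\cB(\theta)$ are $R(\theta)$ and $R(\theta\theta_0)$. In the tables, $\theta\in A^\wedge$ and $\alpha\in(T^{-\epsilon})^\wedge$ are non-trivial characters of odd order, and $a\in A$ and $t\in T^{-\epsilon}$ are non-trivial elements of odd order.
\end{nota}

The groups $G$ and $\oG$ have the same simple modules. By Brauer reciprocity, the characters of the PIMs of $\oG$ arise from those of Proposition~\ref{prop:pim} by keeping the constituents which are trivial on $Z$. By the same proposition, $R^-_\pm$ occurs in only one PIM of $G$, and only once, so its reduction $L_\pm$ is simple. The simple modules belonging to $\cB(1)$ are $k$, $L_+$ and $L_-$, and the projective cover of $L_\pm$ over $\oG$ has character $\St+R_\pm$.

\subsection{The trivial source characters}

\begin{lem}\label{lem:S}
The set $\TS(\oG;S)$ consists of modules $M_\theta$ with $M_\theta[S]=\Ind_T^N\theta$, for $\theta\in A^\wedge$ up to inversion. If $\epsilon=1$, their characters are $1+\St$ for $\theta=1$, and $R(\theta)$ otherwise. If $\epsilon=-1$, they are $1+\St+R_++R_-$ for $\theta=1$, and $R(\theta\theta_0)$ otherwise.
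\end{lem}

\begin{proof}
The PIMs of $N/S\cong A\rtimes\langle\sigma\rangle$ are the $\Ind_T^N\theta$. They are simple for $\theta\neq1$, and $\theta=1$ gives the projective cover of $k$. Let $\chi$ be the character of $M_\theta$. By Proposition~\ref{prop:ts}(d) it agrees with $\wt\theta$ on $T\setminus A$. So Lemma~\ref{lem:diff} gives
\[
\langle\chi,R(\theta)\rangle-\langle\chi,R(\theta\theta_0)\rangle=
\begin{cases}\epsilon&\text{if }\theta\ne1,\\2\epsilon&\text{if }\theta=1.\end{cases}
\]
In particular the constituents of $\chi$ lie in $\cB(\theta)$. If $\theta\ne1$, then $n_{M_\theta}=2$, so both multiplicities are at most $1$ by \eqref{eq:key}. This determines $\chi$.

Conjugation by $\GL_2(q)$ preserves the Scott module $M_1$, and interchanges $R_+$ and $R_-$. So for $\theta=1$ we have $\chi=1+b\,\St+c(R_++R_-)$, and the equation above reads $b=2c+\epsilon$. If $\epsilon=1$, then \eqref{eq:key} with $\mu=1$ gives $1+b\le2$, so $(b,c)=(1,0)$. If $\epsilon=-1$, then \eqref{eq:key} with $\mu=\theta_0$ gives $2c\le2$, so $(b,c)=(1,1)$.
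\end{proof}

\begin{lem}\label{lem:V}
The set $\TS(\oG;V)$ consists of $k$ and two modules $M_\pm$. The character of $M_\pm$ is $\St$ if $\epsilon=1$, and $R_\pm$ if $\epsilon=-1$. In both cases $M_\pm[S]=k$.
\end{lem}

\begin{proof}
We first show that $h_V(L)\le1$ for $L=L_\pm$. Since $L^U=0$ and $\dim L=(q-1)/2$, Proposition~\ref{prop:key}(a),(b) gives $h_S(L)\le1$. Write $L=L^A\oplus L'$, where $L'$ is the sum of the non-trivial eigenspaces of $A$. These are interchanged in pairs by $\sigma$, so $L'=\Ind_S^VY$ for some $kS$-module $Y$. Then $2h_S(Y)=h_S(L')\le1$, so $Y$ is free, and $L'$ is free over $kV$. By Table~\ref{tab:char}, $L^A$ has dimension $2$ if $\epsilon=1$, and $1$ if $\epsilon=-1$. As $h_S(L^A)\le1$, it is a single Jordan block for $z$. Hence $h_V(L)=h_V(L^A)\le\dim(L^A)^S=1$.

By Proposition~\ref{prop:ts}(c) there are two modules $M\neq k$ with vertex $V$, and $\dim M[V]=1$ for both. So $V$ has exactly one fixed point on a permutation basis of $M$. It follows that $\chi_M(z)>0$ and that $\dim M$ is odd. Characters outside $\cB(1)$ have even degree, so $M$ belongs to $\cB(1)$. It has no trivial quotient, by Proposition~\ref{prop:ts}(a),(e).

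By Lemma~\ref{lem:bound}(a), each of $L_+$ and $L_-$ occurs at most once in the heads of the two modules together. So we can name the modules $M_\pm$ in such a way that $M_\pm$ has head $L_\pm$. Its character is then one of $\St$, $R_\pm$ and $\St+R_\pm$. These take the values $\epsilon$, $-\epsilon$ and $0$ at $z$, and only the stated character has a positive value. That value is $1$, so $M_\pm[S]$ is one-dimensional. It is trivial because $N$ is generated by involutions.
\end{proof}

\subsection{The trivial source character table}

\begin{thm}\label{thm:psl}
The table $\Triv_2(\oG)=[T_{i,v}]_{1\le i,v\le3}$ is Table~\ref{tab:3} if $q\equiv3\pmod8$, and Table~\ref{tab:5} if $q\equiv-3\pmod8$. Here $\omega$ is a suitable primitive cube root of unity and $j\in\{0,1,2\}$.
\end{thm}

\begin{table}[ht]
\caption{$\Triv_2(\PSL_2(q))$ for $q\equiv3\pmod8$.}\label{tab:3}
$\begin{array}{|c||cccc|c|c|}\hline
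\chi_M&1&a&t&u_\tau&s\in A&x^j\\ \hline\hline
1+\St&q+1&0&2&1&0&0\\
\St+R_\pm&\frac{3q-1}2&-2&1&\frac{-1\pm\tau\sqrt{-q}}2&0&0\\
R(\theta)+R(\theta\theta_0)&2(q-1)&-2\wt\theta(a)&0&-2&0&0\\
R^+(\alpha)&q+1&0&\wt\alpha(t)&1&0&0\\ \hline
1+\St+R_++R_-&2q&-2&2&0&2&0\\
R(\theta\theta_0)&q-1&-\wt\theta(a)&0&-1&\wt\theta(s)&0\\ \hline
1&1&1&1&1&1&1\\
R_\pm&\frac{q-1}2&-1&0&\frac{-1\pm\tau\sqrt{-q}}2&1&\omega^{\pm j}\\ \hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{$\Triv_2(\PSL_2(q))$ for $q\equiv-3\pmod8$.}\label{tab:5}
$\begin{array}{|c||cccc|c|c|}\hline
\chi_M&1&a&t&u_\tau&s\in A&x^j\\ \hline\hline
1+\St+R_++R_-&2(q+1)&4&0&2&0&0\\
\St+R_\pm&\frac{3q+1}2&2&-1&\frac{1\pm\tau\sqrt{q}}2&0&0\\
R(\theta)+R(\theta\theta_0)&2(q+1)&2\wt\theta(a)&0&2&0&0\\
R^-(\alpha)&q-1&0&-\wt\alpha(t)&-1&0&0\\ \hline
1+\St&q+1&2&0&1&2&0\\
R(\theta)&q+1&\wt\theta(a)&0&1&\wt\theta(s)&0\\ \hline
1&1&1&1&1&1&1\\
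\St\ \text{(two rows)}&q&1&-1&0&1&\omega^{\pm j}\\ \hline
\end{array}$
\end{table}

\begin{proof}
The projective characters were described after Notation~\ref{nota:psl}, and the others are given by Lemmas~\ref{lem:S} and~\ref{lem:V}. Evaluating them with Table~\ref{tab:char} gives the blocks $T_{i,1}$. The same two lemmas give $T_{2,2}$ and $T_{3,2}$. By Proposition~\ref{prop:ts}(c), $T_{3,3}$ is the character table of $\langle x\rangle$, and we let $\omega$ be the value of the Brauer character of $M_+[V]$ at $x$.
\end{proof}

\section{$\SL_2(q)$ with $q\equiv\pm3\pmod8$ at $\ell=2$}\label{sec:sl}

\begin{nota}
We keep Notation~\ref{nota:psl}, and let $\theta_1\in(T^\epsilon)^\wedge$ have order $4$. The only involution of $G$ is $-I_2$. So the classes of $2$-subgroups of $G$ are represented by the trivial group and the preimages of $1$, $S$ and $V$, in this order. We identify the $2'$-classes of $G$ with those of $\oG$.
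\end{nota}

\begin{thm}\label{thm:sl}
Let $q\equiv\pm3\pmod8$. The blocks of $\Triv_2(G)=[T_{i,v}(G)]_{1\le i,v\le4}$ are obtained from those of Theorem~\ref{thm:psl} as follows.
\begin{enumerate}[\,\,\rm(a)]
\item $T_{i,v}(G)=\mathbf0$ for $v>i$.
\item $T_{i,v}(G)=T_{i-1,v-1}(\oG)$ for $2\le v\le i$, and $T_{i,1}(G)=T_{i-1,1}(\oG)$ for $i\ge2$.
\item $T_{1,1}(G)=2\,T_{1,1}(\oG)$. In the order of Tables~\ref{tab:3} and~\ref{tab:5}, its rows are labelled by
\[
\Phi,\qquad \St+R^+_\pm+R^-_\pm+R(\theta_1),\qquad\sum_{j=0}^3R(\theta\theta_1^j),\qquad R^{-\epsilon}(\alpha)+R^{-\epsilon}(\alpha\theta_0).
\]
Here $\Phi=1+\St+R^+_++R^+_-$ if $\epsilon=-1$, and $\Phi=1+\St+R^+_++R^+_-+2R(\theta_1)$ if $\epsilon=1$.
\end{enumerate}
\end{thm}

\begin{proof}
A trivial source module $M$ with vertex $Q\ge Z$ is a summand of $k[G/Q]$. It is therefore inflated from a trivial source $k\oG$-module $\overline M$. We have $M[1]=M$ and $M[P]=\overline M[P/Z]$ for every $2$-subgroup $P\ge Z$. By Proposition~\ref{prop:ts}(c), inflation is thus a bijection $\TS(\oG;Q/Z)\to\TS(G;Q)$, and (b) follows.

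The labels in (c) are the characters of Proposition~\ref{prop:pim}. Let $\Psi$ be one of them and let $s\in G$ have odd order. The corresponding projective character of $\oG$ takes the value $\frac12(\Psi(s)+\Psi(-s))$ at $s$. Since $\Psi$ is projective, $\Psi(-s)=0$, which proves (c).
\end{proof}

\end{document}
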